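\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}

\numberwithin{equation}{section}

\title{Algebras spanned by the values of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16R10, 16W10. Secondary 11P05, 16S32, 46L05.}

\begin{document}

\begin{abstract}
We say that a noncommutative polynomial has the Waring property if, in every unital algebra spanned by its values, a bounded number of values suffices to express each element.
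Bre\v{s}ar and Mart\'inez asked which polynomials have this property.
We answer their question for all polynomials over infinite fields, and for all multilinear polynomials over arbitrary commutative rings.
In characteristic zero, a nonzero polynomial without constant term has the Waring property if and only if it is not a sum of commutators.

The general criterion is phrased in terms of cyclic derivatives.
Whenever it fails, we give an explicit counterexample.
In particular, over every field there is a unital algebra whose elements are all sums of commutators, with no bound on the number of summands.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a commutative unital ring, and let $f\in K\langle x_1,\ldots,x_m\rangle$ be a polynomial in noncommuting variables.
The \emph{values} of $f$ in a unital $K$-algebra $A$ are the elements $f(a)$ with $a\in A^m$.
We say that $f$ \emph{spans} $A$ if every element of $A$ is a $K$-linear combination of values.
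We say that $f$ has \emph{finite width} in $A$ if there is $N\in\NN$ such that every $K$-linear combination of values can be rewritten as one with at most $N$ terms.
This paper is about the polynomials for which the first condition forces the second:
we say that $f$ has the \emph{Waring property} if it has finite width in every unital $K$-algebra that it spans.

Bounds on the width of general polynomials are known for particular classes of algebras, such as matrix algebras \cite{Bre20,BreSem23} and certain C*-algebras \cite{Rob16}.
Much less is known when the algebra is arbitrary.
The powers $x^n$ have the Waring property over fields of characteristic zero \cite{Vas87}, and Gardella and Thiel proved in \cite[Theorem~3.4]{GarThi} that $[x_1,x_2][x_3,x_4]$ has it over every $K$.
Sums of products of values of other polynomials are considered in \cite{LeeSon26}.
In their recent survey, Bre\v{s}ar and Mart\'inez record these two examples, ask which other polynomials have the property, and describe the problem as largely open; see \cite[Section~4.4]{BreMar26}.

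We solve this problem whenever the residue fields of $K$ have more elements than the degree of $f$ in any single variable.
In characteristic zero, the answer reads as follows; see Corollary~\ref{prp:Tame}.

\begin{thmIntro}
\label{thmA}
Let $K$ be a field of characteristic zero, and let $f\in K\langle x_1,\ldots,x_m\rangle$ be nonconstant.
\begin{enumerate}
\item
If $f(0)=0$, then $f$ has the Waring property if and only if it is not a sum of commutators.
\item
If $f(0)\neq 0$, then $f$ has the Waring property if and only if it is nonconstant as a function on $K^m$.
\end{enumerate}
\end{thmIntro}

Sums of commutators also play a special role in the work of Bre\v{s}ar and Klep \cite{BreKle09} on the span of the values of $f$ in matrix algebras, where the trace prevents them from spanning.
In Theorem~\ref{thmA} they are excluded for a different reason: they do span many algebras, but not always with finite width.

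\medskip

For multilinear polynomials, our assumption on $K$ is automatic, so the case of rings ($K=\ZZ$) is included.
Given a nonempty word $w$, add up the coefficients in $f$ of all distinct cyclic rotations of $w$.
We call the resulting elements of $K$ the \emph{cyclic sums} of $f$.
The next result is also contained in Corollary~\ref{prp:Tame}.

\begin{thmIntro}
\label{thmB}
Let $K$ be a commutative unital ring, and let $f$ be a multilinear polynomial over $K$.
Then $f$ has the Waring property if and only if every coefficient of $f$ has a power in the ideal generated by the cyclic sums of $f$.
\end{thmIntro}

One of the cyclic sums of $[x_1,x_2][x_3,x_4]$ equals $1$, so Theorem~\ref{thmB} contains the example of Gardella and Thiel.
It also shows that $x_1x_2x_3-x_3x_2x_1$ has the Waring property over $\ZZ$, whereas $x_1x_2+x_2x_1$ does not.

\medskip

In positive characteristic, there are further obstructions, which come from matrices of small size.
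To describe them we use the \emph{cyclic gradient} $\nabla f=(\partial_1f,\ldots,\partial_mf)$, whose definition is recalled in Section~\ref{sec:Derivatives}.
By a \emph{field over $K$} we mean a field together with a (not necessarily injective) homomorphism from $K$.
Our main result, proved as Theorem~\ref{prp:Main}, is the following.

\begin{thmIntro}
\label{thmC}
Let $f\in K\langle x_1,\ldots,x_m\rangle$ have degree at most $d$ in each variable, and assume that $K/\mathfrak{m}$ has more than $d$ elements for every maximal ideal $\mathfrak{m}$.
Then $f$ has the Waring property if and only if the following conditions hold for every algebraically closed field $k$ over $K$ such that $f$ is nonconstant in $k\langle x_1,\ldots,x_m\rangle$:
\begin{enumerate}
\item[(a)]
The gradient $\nabla f$ is nonzero as a tuple of polynomials over $k$.
\item[(b)]
If $n\geq 1$ and $f-f(0)$ spans $M_n(k)$, then $\nabla f$ does not vanish identically on $M_n(k)$.
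\item[(c)]
If $f(0)$ is invertible in the image of $K$ in $k$, then $\nabla f$ does not vanish identically on $k$.
\end{enumerate}
\end{thmIntro}

We do not settle the case in which some residue field of $K$ has at most $d$ elements; see Section~\ref{sec:Outlook}.

To prove that the conditions are sufficient, we exhibit an ideal such that the multiples of each generator have bounded length, and we determine the size of this ideal from prime quotients.
For $[x_1,x_2][x_3,x_4]$, this is the method of \cite{GarThi}, and the underlying commutator identities are Herstein's \cite{Her69}.
The cyclic derivatives supply the right ideal for a general polynomial.
To prove necessity, we construct an algebra of triangular $3$-by-$3$ matrices in which the vanishing of $\nabla f$ forces the corner of every value to have bounded rank.
A rank count of this kind appears in Cassidy's example \cite{Cas79} of a group of infinite commutator width.

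In Section~\ref{sec:Spanned}, we determine which algebras are spanned by a polynomial that has the Waring property and no constant term (Theorem~\ref{prp:LocalGlobal} and Corollary~\ref{prp:Threshold}).
We then give an application to Banach algebras and C*-algebras (Corollary~\ref{prp:Banach}), and we show that in characteristic zero no counterexample is finitely generated (Proposition~\ref{prp:FinGen}).

\section{Cyclic derivatives and an associated ideal}
\label{sec:Derivatives}

In this section, we attach to $f$ an ideal $J(A)$ in every algebra $A$, and we show that the multiples of any fixed element of $J(A)$ are linear combinations of a bounded number of values; see Proposition~\ref{prp:IdealBounded}.

\medskip

Algebras are associative and unital, and homomorphisms preserve the unit.
Spans are taken over $K$.
We write $[x,y]:=xy-yx$, and $[A,A]$ for the set of sums of commutators in $A$.
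A polynomial \emph{vanishes on} an algebra if all of its values there are zero.

Throughout Sections~\ref{sec:Derivatives}--\ref{sec:Spanned}, we fix $f\in K\langle x_1,\ldots,x_m\rangle$ and $d\geq1$ such that $f$ has degree at most $d$ in each variable, and we assume that
\begin{equation}
\label{eq:Large}
|K/\mathfrak{m}|>d \quad\text{for every maximal ideal } \mathfrak{m}\subseteq K.
\end{equation}
We set $f_0:=f-f(0)$.
Everything proved in this section for $f$ applies to $f_0$ as well.
Every value of $f_0$ is a difference of two values of $f$.
For $N\in\NN$, we set
\[
\Sigma^N(A):=\Big\{\sum_{j=1}^N\lambda_jf(a^{(j)}) : \lambda_j\in K,\ a^{(j)}\in A^m\Big\}.
\]
These sets increase with $N$, and they are invariant under multiplication by scalars.

For a word $w$ in $x_1,\ldots,x_m$ and an additional variable $h$, we define
\[
D_iw(x;h):=\sum_{w=w'x_iw''}w'hw'', \qquad
\partial_iw:=\sum_{w=w'x_iw''}w''w',
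\]
where the sums run over the occurrences of $x_i$ in $w$.
Both operations are extended linearly.
Thus $D_if(x;h)$ is the coefficient of $t$ in $f(x_1,\ldots,x_i+th,\ldots,x_m)$.
The polynomial $\partial_if$ is the \emph{cyclic derivative} of Rota, Sagan and Stein \cite{RSS80}.
On commutative algebras it agrees with the usual partial derivative.
It is the same for all rotations of a word, and so $\partial_i$ annihilates commutators.

We will use Posner's theorem in the following form; see \cite[Chapter~1]{Row80}.
\emph{Let $B$ be a prime algebra over a field, and assume that a nonzero polynomial vanishes on $B$.
Then the localization of $B$ at its nonzero central elements is simple and finite-dimensional over its center.
In particular, $B$ embeds into $M_n(k)$ with $kB=M_n(k)$, for some $n\geq 1$ and some algebraically closed extension $k$ of the ground field.}
Here $kB$ denotes the set of $k$-linear combinations of elements of $B$.

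The next lemma contains the two standard consequences of \eqref{eq:Large} that we need.

\begin{lma}
\label{prp:Interpolation}
\textup{(1)} There is $c\geq1$ such that $D_if(a;h)\in\Sigma^c(A)$ for every $K$-algebra $A$, all $a\in A^m$, all $h\in A$ and all $i$.

\textup{(2)} Let $k$ be a field over $K$, let $C$ be a $k$-algebra, and let $B\subseteq C$ be a $K$-subalgebra with $kB=C$.
If a polynomial over $K$ of degree at most $d$ in each variable vanishes on $B$, then it vanishes on $C$.
\end{lma}
\begin{proof}
(1).
By \eqref{eq:Large} and Vandermonde's determinant, the vectors $(1,t,\ldots,t^d)$ with $t\in K$ span $K^{d+1}$ modulo every maximal ideal.
By Nakayama's lemma, they span $K^{d+1}$.
Write $(0,1,0,\ldots,0)=\sum_{j=1}^c\lambda_j(1,t_j,\ldots,t_j^d)$.
Then
\[
D_if(a;h)=\sum_{j=1}^c\lambda_jf(a_1,\ldots,a_i+t_jh,\ldots,a_m).
\]

(2).
The entries of any finite tuple in $C$ can be written as $\sum_jt_{ij}b_j$ with $t_{ij}\in k$ and $b_j\in B$.
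For fixed $b_j$, the value of the given polynomial at this tuple is a polynomial in the commuting variables $t_{ij}$, of degree at most $d$ in each, with coefficients in the $k$-vector space $C$.
It is zero whenever all $t_{ij}$ lie in the image of $K$.
This image maps onto a residue field of $K$ and hence has more than $d$ elements.
Therefore all coefficients are zero.
\end{proof}

Set $e:=cm$.
Since $b\mapsto[b,y]$ is a derivation, we have
\[
[f(a),y]=\sum_{i=1}^mD_if\big(a;[a_i,y]\big).
\]
By Lemma~\ref{prp:Interpolation}(1), it follows that
\begin{equation}
\label{eq:Lie}
[u,y]\in\Sigma^{eN}(A) \quad\text{for all } u\in\Sigma^N(A) \text{ and } y\in A.
\end{equation}
In particular, the span of the values of $f$ is a Lie ideal, as is well known; see \cite{BreKle09}.
The following is a quantitative form of an argument of Herstein; compare \cite[Lemmas~3.1 and~3.2]{GarThi}.

\begin{lma}
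\label{prp:Herstein}
Let $u,v$ be values of $f$ in a $K$-algebra $A$, and let $y,z,b\in A$.
Then $\big[y[u,v]z,b\big]$ belongs to $\Sigma^{6e^3}(A)$.
\end{lma}
\begin{proof}
Let $Z_N$ be the set of all $x\in A$ such that $[x,b]\in\Sigma^N(A)$ for every $b\in A$.
By \eqref{eq:Lie}, we have $\Sigma^N(A)\subseteq Z_{eN}$.
If $x\in Z_N$ and $x'\in Z_M$, then $x\pm x'$ belongs to $Z_{N+M}$.
So does $xx'$, because
\begin{equation}
\label{eq:Product}
[xx',b]=[x,x'b]+[x',bx].
\end{equation}

For every $y\in A$, the elements $[yu,v]$ and $[y,v]$ lie in $\Sigma^e(A)\subseteq Z_{e^2}$, and $u$ lies in $Z_e$.
Hence
\[
y[u,v]=[yu,v]-[y,v]u\in Z_{3e^2}.
\]
Applying this to both $y$ and $zy$, we obtain
\[
y[u,v]z=zy[u,v]+\big[y[u,v],z\big]\in Z_{3e^2}+\Sigma^{3e^2}(A)\subseteq Z_{6e^3}.\qedhere
\]
\end{proof}

\begin{dfn}
\label{dfn:J}
Given a $K$-algebra $A$, we let $J(A)$ be the ideal generated by the elements
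\[
\partial_if(\lambda)1 \quad\text{and}\quad \partial_if(a)\,r\,[u,v],
\]
where $1\leq i\leq m$, $\lambda\in K^m$, $a\in A^m$, $r\in A$, and $u,v$ are values of $f$ in $A$.
\end{dfn}

Every homomorphism $\varphi\colon A\to B$ satisfies $\varphi(J(A))\subseteq J(B)$, with equality if $\varphi$ is surjective.

\begin{prp}
\label{prp:IdealBounded}
Let $A$ be a $K$-algebra, and let $g\in J(A)$.
Then there is $N\in\NN$ such that $b\varphi(g)\in\Sigma^N(B)$ for every homomorphism $\varphi\colon A\to B$ of $K$-algebras and every $b\in B$.
\end{prp}
\begin{proof}
The element $g$ is a finite sum of terms $ygz$ with $g$ replaced by one of the generators in Definition~\ref{dfn:J}, and homomorphisms send generators to generators.
It therefore suffices to find $C\in\NN$ such that $yg'z\in\Sigma^C(B)$ for every algebra $B$, every generator $g'$ of $J(B)$, and all $y,z\in B$.

For $g'=\partial_if(\lambda)1$, we have $yg'z=D_if(\lambda;yz)\in\Sigma^c(B)$.

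Now let $g'=\partial_if(a)r[u,v]$, and set $x:=r[u,v]z$.
By the definitions of $D_i$ and $\partial_i$, there are $\ell\in\NN$, depending only on $f$, and $p_j,q_j\in B$ such that
\[
D_if(a;h)=\sum_{j=1}^\ell p_jhq_j \ \text{ for all } h\in B, \quad\text{and}\quad
\partial_if(a)=\sum_{j=1}^\ell q_jp_j.
\]
Then
\[
yg'z=\sum_{j=1}^\ell yq_jp_jx=D_if(a;xy)-\sum_{j=1}^\ell[p_jx,yq_j].
\]
Since $p_jx=(p_jr)[u,v]z$, Lemma~\ref{prp:Herstein} applies to each commutator on the right.
Thus $C:=c+6e^3\ell$ works.
\end{proof}

We also need a result for algebras in which every element is a sum of commutators.
It makes no reference to $\nabla f$.

\begin{lma}
\label{prp:CommutatorAlgebra}
Let $k$ be a field over $K$ such that $f$ is nonconstant over $k$, and let $A$ be a $k$-algebra with $A=[A,A]$.
Then there is $N\in\NN$ such that $\Sigma^N(A)$ contains every commutator.
In particular, $f$ spans $A$.
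\end{lma}
\begin{proof}
Let $I$ be the ideal generated by the elements $[u,v]$, for values $u,v$ of $f$.
Suppose that $I\neq A$, and let $B$ be a simple quotient of $A/I$.
For disjoint tuples of variables $y$ and $z$, the polynomial $[f(y),f(z)]$ is nonzero over $k$ and vanishes on $B$.
By Posner's theorem, $B\subseteq M_n(k')$ with $k'B=M_n(k')$ for some field $k'$.
This is impossible, since $B=[B,B]$ consists of matrices of trace zero.

Thus $1=\sum_{j=1}^ty_j[u_j,v_j]z_j$ for some $y_j,z_j\in A$ and values $u_j,v_j$.
For $a,b\in A$, Lemma~\ref{prp:Herstein} gives
\[
[a,b]=\sum_{j=1}^t\big[ay_j[u_j,v_j]z_j,b\big]\in\Sigma^{6e^3t}(A).\qedhere
\]
\end{proof}

\section{Algebras of infinite width}
\label{sec:Infinite}

In this section, we start from an algebra that is spanned by $f$ and on which $\nabla f$ vanishes, and we build from it an algebra that is spanned by $f$ with infinite width; see Theorem~\ref{prp:Triangular}.

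\medskip

Given a field $k$, let $W_k$ be the Weyl algebra with generators $X_j,Y_j$ for $j\geq1$.
Its relations are $[X_j,Y_j]=1$, and that generators with different indices commute.
It is an increasing union of Noetherian domains, hence an Ore domain, and so it embeds into a division ring $\Delta_k$.
Renumbering the generators shows that $W_k\otimes_kW_k\cong W_k$, and exchanging $X_j$ with $Y_j$ defines an antiautomorphism of $W_k$.

Every $w\in W_k$ commutes with $X_j$ for large $j$, and then $w=[X_j,Y_jw]$.
Thus $W_k=[W_k,W_k]$ in every characteristic; compare \cite{Har58,Mes06}.

\begin{thm}
\label{prp:Triangular}
Let $k$ be a field over $K$ such that $f$ is nonconstant over $k$.
Let $S$ be either $W_k$ or a $K$-subalgebra of $M_n(k)$.
Assume that $f$ spans $S$, and that $\nabla f$ vanishes on $S$.
Then there is a $K$-algebra $A$ that is spanned by $f$ and satisfies $A\neq\Sigma^N(A)$ for all $N\in\NN$.
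\end{thm}
\begin{proof}
Set $W:=W_k$.
We first choose a matrix ring $R$ over $\Delta_k$, a $K$-linear homomorphism $\alpha\colon W\to R$, and a $K$-linear antihomomorphism $\beta\colon S\to R$, such that $\alpha$ and $\beta$ have commuting images.
If $S=W$, take $R=\Delta_k$ and use $W\otimes_kW^{\mathrm{op}}\cong W$.
If $S\subseteq M_n(k)$, take $R=M_n(\Delta_k)$, let $\alpha$ be the diagonal embedding, and let $\beta$ be the transpose.

Let $P$ be the set of infinite columns over $R$ with finitely many nonzero entries, and let $Q$ be the corresponding set of rows.
We make $P$ into an $(S,W)$-bimodule, and $Q$ into a $(W,S)$-bimodule, by setting
\[
s\xi w:=\xi\,\alpha(w)\beta(s), \qquad w\eta s:=\alpha(w)\beta(s)\,\eta
\]
for $s\in S$, $w\in W$, $\xi\in P$ and $\eta\in Q$.
Then $M:=P\otimes_WQ$ is an $S$-bimodule.
Let
\[
A:=\left\{
\begin{pmatrix}s&\xi&\mu\\0&w&\eta\\0&0&s\end{pmatrix}
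: s\in S,\ w\in W,\ \xi\in P,\ \eta\in Q,\ \mu\in M\right\}.
\]
This is a unital $K$-algebra under matrix multiplication, where the product of $\xi$ and $\eta$ is $\xi\otimes\eta$.
Note that the first and the last diagonal entries agree.
We identify $W$, $P$, $Q$ and $M$ with the corresponding subsets of $A$.

\medskip

Claim~1: \emph{The polynomial $f$ spans $A$.}
Let $L$ be the span of its values, which is a Lie ideal by \eqref{eq:Lie}.
By Lemma~\ref{prp:CommutatorAlgebra}, the polynomial $f_0$ spans $W$.
Since $f_0$ has no constant term, its values in $W$ are also values of $f_0$ in $A$.
Hence $W\subseteq L$.
Let $1_W$ denote the unit of $W$.
For $\xi\in P$ and $\eta\in Q$, we have
\[
[\xi,1_W]=\xi, \qquad [1_W,\eta]=\eta, \qquad [\xi,\eta]=\xi\otimes\eta.
\]
Thus $L$ contains $W+P+Q+M$, which is the kernel of the projection $A\to S$.
Since $f$ spans $S$, this projection maps $L$ onto $S$.
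Therefore $L=A$, which proves the claim.

\medskip

For a column $\xi$ and a row $\eta$, write $\xi\cdot\eta$ for the matrix $(\xi_j\eta_l)_{j,l}$ over $R$.
The formula $\theta(\xi\otimes\eta):=\xi\cdot\eta$ defines a $K$-linear map $\theta$ from $M$ to the finitely supported matrices over $R$.
Both $\theta(s\xi\otimes\eta)$ and $\theta(\xi\otimes\eta s)$ equal $(\xi_j\beta(s)\eta_l)_{j,l}$, and so
\begin{equation}
\label{eq:Trace}
\theta(s\mu)=\theta(\mu s) \quad\text{for all } s\in S \text{ and } \mu\in M.
\end{equation}
For $b\in A$, let $\Theta(b)$ be the image under $\theta$ of the upper right entry of $b$.

\medskip

Claim~2: \emph{For every $a\in A^m$, the matrix $\Theta(f(a))$ is a sum of $m$ products of a column and a row.}
Denote the entries of $a_i$ by $s_i,w_i,\xi_i,\eta_i,\mu_i$, and set $s:=(s_1,\ldots,s_m)$.
The upper right entry of a product $a_{i_1}\cdots a_{i_r}$ is
\begin{align*}
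&\sum_{j}s_{i_1}\cdots s_{i_{j-1}}\,\mu_{i_j}\,s_{i_{j+1}}\cdots s_{i_r}\\
&\qquad+\sum_{j<l}s_{i_1}\cdots s_{i_{j-1}}\,\xi_{i_j}\,w_{i_{j+1}}\cdots w_{i_{l-1}}\otimes\eta_{i_l}\,s_{i_{l+1}}\cdots s_{i_r}.
\end{align*}
We add these expressions over the monomials of $f$, with their coefficients.
The first sums contribute $\sum_iD_if(s;\mu_i)$.
Using \eqref{eq:Trace}, and then that $\nabla f$ vanishes on $S$, we get
\[
\theta\big(D_if(s;\mu_i)\big)=\theta\big(\partial_if(s)\mu_i\big)=0.
\]
Each term of the second sums has the form $s'\xi_iw'\otimes\eta'$, and $\theta$ sends it to $\xi_i\cdot(\alpha(w')\beta(s')\eta')$.
Collecting the terms with the same index $i$, we find rows $\rho_1,\ldots,\rho_m$ with $\Theta(f(a))=\sum_{i=1}^m\xi_i\cdot\rho_i$.
This proves the claim.

\medskip

Let $N\in\NN$, and set $t:=mN+1$.
Let $\varepsilon_j\in P$ and $\varepsilon_j'\in Q$ be the standard basis vectors, and set $b:=\sum_{j=1}^t\varepsilon_j\otimes\varepsilon_j'\in M$.
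The upper left $t$-by-$t$ block of $\Theta(b)$ is the identity.
If $b$ belonged to $\Sigma^N(A)$, then by Claim~2 this identity matrix would be the product of a $t$-by-$mN$ matrix and an $mN$-by-$t$ matrix over $R$.
Comparing ranks over $\Delta_k$ would give $t\leq mN$.
Hence $b\notin\Sigma^N(A)$.
\end{proof}

\begin{exa}
\label{exa:CommutatorRing}
Let $K=k$ be any field, and let $f=[x_1,x_2]$.
Then $\nabla f=0$, and Theorem~\ref{prp:Triangular} applies with $S=W_k$.
We obtain a unital $k$-algebra in which every element is a sum of commutators, but the number of summands cannot be bounded.
By Pop's theorem \cite{Pop02}, this does not happen in a unital C*-algebra.
\end{exa}

\section{Polynomials with the Waring property}
\label{sec:Main}

In this section, we prove the general criterion (Theorem~\ref{prp:Main}).
We then reduce it to a condition on coefficients when $d!$ is invertible in $K$; see Corollary~\ref{prp:Tame}.

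\begin{thm}
\label{prp:Main}
Under the assumption \eqref{eq:Large}, the following are equivalent:
\begin{enumerate}
\item
The polynomial $f$ has the Waring property.
\item
Conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{thmC} hold for every algebraically closed field $k$ over $K$ such that $f$ is nonconstant over $k$.
\end{enumerate}
If these statements hold and $f(0)=0$, then $J(A)=A$ for every $K$-algebra $A$ that is spanned by $f$.
\end{thm}
\begin{proof}
Suppose that (2) fails for some $k$.
If (a) fails, set $S:=W_k$, which is spanned by $f$ by Lemma~\ref{prp:CommutatorAlgebra}.
If (b) fails for $n$, set $S:=M_n(k)$.
If (c) fails, let $S$ be the image of $K$ in $k$, which is spanned by the single value $f(0)$.
In each case $f$ spans $S$ and $\nabla f$ vanishes on $S$.
By Theorem~\ref{prp:Triangular}, statement (1) fails.

\medskip

Now assume (2), and let $A$ be spanned by $f$.
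Let $\mathfrak{c}\subseteq K$ be the ideal generated by the coefficients of $f_0$.

Claim: \emph{We have $\mathfrak{c}B=\{0\}$ for every prime quotient $B$ of $A/J(A)$.}
Suppose that $\mathfrak{c}B\neq\{0\}$, and let $K_0$ be the image of $K$ in $B$.
Then $K_0$ is a domain whose nonzero elements are not zero divisors in $B$, and $f$ is nonconstant over $K_0$.
Moreover, $f$ spans $B$, and $J(B)=\{0\}$.

We first show that $\nabla f$ vanishes on $B$.
If $B$ is not commutative, then $[u,v]\neq0$ for some values $u,v$ of $f$, since the values span $B$.
For all $a\in B^m$ and all $i$, we have $\partial_if(a)B[u,v]=\{0\}$, and primeness gives $\partial_if(a)=0$.
If $B$ is commutative, we use that $\nabla f$ vanishes on $K_0$, again because $J(B)=\{0\}$.
By Lemma~\ref{prp:Interpolation}(2), it then vanishes on the field of fractions of $B$.

The localization of $B$ at $K_0\setminus\{0\}$ is a prime algebra over the field of fractions of $K_0$, and $\nabla f$ vanishes on it by Lemma~\ref{prp:Interpolation}(2).
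By (a), applied to the algebraic closure of that field, some $\partial_if$ is a nonzero polynomial over $K_0$.
Posner's theorem therefore gives an embedding $B\subseteq M_n(k)$ with $kB=M_n(k)$, where $k$ is an algebraically closed field containing $K_0$.
By Lemma~\ref{prp:Interpolation}(2) once more,
\begin{equation}
\label{eq:Vanish}
\nabla f \text{ vanishes on } M_n(k).
\end{equation}
Consider the polynomial function $\tau\colon M_n(k)^m\to k$ given by $\tau(a):=\tr(f_0(a))$.
We distinguish two cases.

Suppose that $\tau\neq0$.
Since $\tau(0)=0$ and $k$ is algebraically closed, $\tau$ is surjective.
Let $L$ be the span of the values of $f_0$ in $M_n(k)$.
By \eqref{eq:Lie}, applied to $f_0$, it contains $[f(a),y]=[f_0(a),y]$ for all $a$ and $y$.
As $f$ spans $B$, it follows that $L$ contains $[tb,y]=[b,ty]$ for all $t\in k$, $b\in B$ and $y\in M_n(k)$.
Thus $L$ contains all commutators, and hence all matrices of trace zero.
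Since $\tr(L)=k$, we get $L=M_n(k)$.
Together with \eqref{eq:Vanish}, this contradicts (b).

Suppose that $\tau=0$.
Then every value of $f$ in $B$ has trace $nf(0)$, and so $\tr(B)=K_0\,nf(0)$.
Since $kB=M_n(k)$, this set is not $\{0\}$, whence $n\neq0$ in $k$.
From $n=\tr(1)\in K_0\,nf(0)$, we deduce that $f(0)$ is invertible in $K_0$.
By \eqref{eq:Vanish}, the gradient vanishes on the scalar matrices, which contradicts (c).
The claim is proved.

\medskip

An element that lies in every prime ideal of a ring is nilpotent.
Since $\mathfrak{c}$ is finitely generated, the claim yields $r\geq1$ with $\mathfrak{c}^r1\subseteq J(A)$.
Applying Proposition~\ref{prp:IdealBounded} to each element of a finite generating set of $\mathfrak{c}^r$, we find $N\in\NN$ with $\mathfrak{c}^rA\subseteq\Sigma^N(A)$.

Since $f$ spans $A$, we have $A=Kf(0)1+\mathfrak{c}A$.
Substituting this equality into itself repeatedly, we obtain
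\[
A=Kf(0)1+\mathfrak{c}^rA\subseteq\Sigma^{N+1}(A).
\]
This proves (1).
If $f(0)=0$, the same equality reads $A=\mathfrak{c}^rA$, and hence $A=J(A)$.
\end{proof}

\begin{rmk}
A nonzero polynomial of degree less than $2n$ does not vanish on $M_n(k)$.
Once (a) is known, it therefore suffices to check (b) for $2n<\deg f$.
\end{rmk}

Note that \eqref{eq:Large} holds whenever $d!$ is invertible in $K$.
In this situation, we can recover $f_0$ from $\nabla f$ modulo commutators.

\begin{lma}
\label{prp:Euler}
Assume that $d!$ is invertible in $K$.
Let $k$ be an infinite field over $K$, and let $B$ be a $k$-algebra on which $\nabla f$ vanishes.
Then every value of $f_0$ in $B$ lies in $[B,B]$.
\end{lma}
\begin{proof}
Let $g$ be a multihomogeneous component of $f_0$.
Choose $i$ such that the degree $j$ of $g$ in $x_i$ is positive.
Then $j$ is invertible in $K$.
The polynomial $\partial_ig$ is a multihomogeneous component of $\partial_if$, and it vanishes on $B$ because $k$ is infinite.
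For each word $w$ occurring in $g$, the polynomial $x_i\partial_iw$ is a sum of $j$ rotations of $w$.
Hence $jg-x_i\partial_ig$ is a sum of commutators, and the values of $g$ lie in $[B,B]$.
\end{proof}

The next result implies Theorem~\ref{thmA}, and for $d=1$ it implies Theorem~\ref{thmB}.

\begin{cor}
\label{prp:Tame}
Assume that $d!$ is invertible in $K$.
\begin{enumerate}
\item
If $f(0)=0$, then $f$ has the Waring property if and only if every coefficient of $f$ has a power in the ideal generated by the cyclic sums of $f$.
When $K$ is a field, this means that $f$ is zero or is not a sum of commutators.
\item
If $K$ is a field, $f$ is nonconstant and $f(0)\neq0$, then $f$ has the Waring property if and only if it is nonconstant as a function on $K^m$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $k$ be an algebraically closed field over $K$.
If $\nabla f$ vanishes on $M_n(k)$, then the values of $f_0$ have trace zero by Lemma~\ref{prp:Euler}.
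Thus (b) always holds.

(1).
Condition (c) is vacuous.
By Lemma~\ref{prp:Euler} for $B=k\langle x_1,\ldots,x_m\rangle$, and since $\partial_i$ annihilates commutators, we have $\nabla f=0$ over $k$ if and only if $f$ is a sum of commutators over $k$.
The commutators in a free algebra span the same space as the differences between a word and its rotations.
So this happens precisely when all cyclic sums of $f$ vanish in $k$.
Therefore, (a) holds for all relevant $k$ if and only if every prime ideal of $K$ containing the cyclic sums also contains the coefficients of $f$.
This is the stated condition.

(2).
Condition (c) now says that $\nabla f$ does not vanish on $k$, which implies (a).
By Lemma~\ref{prp:Euler} for $B=k$, and by ordinary differentiation for the converse, $\nabla f$ vanishes on $k$ if and only if $f_0$ does.
By Lemma~\ref{prp:Interpolation}(2), this is equivalent to $f_0$ vanishing on $K$.
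\end{proof}

\begin{exa}
Let $K\neq\{0\}$ be a commutative ring.
For $r\geq2$, the polynomial $[x_1,x_2]\cdots[x_{2r-1},x_{2r}]$ contains the word $x_1x_2\cdots x_{2r}$ with coefficient $1$, and none of its other rotations.
Hence it has the Waring property.
The same reasoning applies to $x_1x_2x_3-x_3x_2x_1$.

The cyclic sums of the standard polynomial $\sum_{\sigma}\operatorname{sgn}(\sigma)x_{\sigma(1)}\cdots x_{\sigma(n)}$ generate the zero ideal if $n$ is even, and the ideal $nK$ if $n$ is odd.
This polynomial therefore has the Waring property if and only if $n$ is odd and invertible in $K$.
Similarly, $x_1x_2+x_2x_1$ has it if and only if $2$ is invertible in $K$.
\end{exa}

\begin{exa}
Let $K$ be a field with more than $n$ elements, where $n\geq1$.
The cyclic derivative of $x^n$ is $nx^{n-1}$.
By Theorem~\ref{prp:Main}, the polynomial $x^n$ has the Waring property if and only if $n\neq0$ in $K$.
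\end{exa}

\begin{exa}
None of the conditions in Theorem~\ref{thmC} can be dropped.
Set $h:=[x_1,x_2][x_3,x_4]$.
Over a field of characteristic zero, $[x_1,x_2]$ violates only (a), and $1+h$ violates only (c).
Over an infinite field of characteristic $p>0$, the polynomial $h+x_5^p$ violates only (b): it spans $k=M_1(k)$, and its gradient vanishes there.
\end{exa}

\section{Algebras spanned by a polynomial}
\label{sec:Spanned}

In this section, we show that for polynomials with the Waring property and no constant term, spanning can be tested on simple quotients and passes to larger algebras.
We also identify two classes of algebras in which the behavior of Section~\ref{sec:Infinite} does not occur.

\begin{thm}
\label{prp:LocalGlobal}
Assume that $f(0)=0$ and that $f$ has the Waring property.
For a $K$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item
Every simple quotient of $A$ is spanned by $f$.
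\item
We have $J(A)=A$.
\item
There is $N\in\NN$ such that $B=\Sigma^N(B)$ for every $K$-algebra $B$ that admits a homomorphism $A\to B$.
\item
The algebra $A$ is spanned by $f$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1), and suppose that $J(A)\neq A$.
A simple quotient $S$ of $A/J(A)$ satisfies $J(S)=\{0\}$, whereas Theorem~\ref{prp:Main} gives $J(S)=S$.
Thus (1) implies (2).
Proposition~\ref{prp:IdealBounded} for $g=1$ shows that (2) implies (3).
The implications from (3) to (4) and from (4) to (1) are immediate.
\end{proof}

\begin{cor}
\label{prp:Threshold}
Let $K$ be an infinite field.
Assume that $f\neq0$, that $f(0)=0$, and that $f$ has the Waring property.
Then $f$ spans $M_n(K)$ for some $n\geq 1$.
If $n_f$ is the least such $n$, then a $K$-algebra $A$ is spanned by $f$ if and only if there is no homomorphism $A\to M_n(k)$ with $1\leq n<n_f$ and $k$ a field extension of $K$.
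\end{cor}
\begin{proof}
By (a), one of the polynomials $\partial_if(x)\,r\,[f(y),f(z)]$, in disjoint variables, is nonzero.
It does not vanish on $M_n(K)$ for large $n$.
By Theorem~\ref{prp:LocalGlobal}, the number $n_f$ therefore exists, and it is the least $n$ with $J(M_n(K))\neq\{0\}$.
Using block diagonal matrices, we see that $J(M_n(K))\neq\{0\}$ for all $n\geq n_f$.
By Lemma~\ref{prp:Interpolation}(2), for every field extension $k$ we have $J(M_n(k))=\{0\}$ if and only if $n<n_f$.

If $A$ maps to such a matrix algebra, then $J(A)\neq A$.
Conversely, suppose that $J(A)\neq A$, and let $S$ be a simple quotient of $A/J(A)$.
By Posner's theorem, $S\subseteq M_n(k)$ with $kS=M_n(k)$.
Then $J(M_n(k))=\{0\}$ by Lemma~\ref{prp:Interpolation}(2), and so $n<n_f$.
The result now follows from Theorem~\ref{prp:LocalGlobal}.
\end{proof}

For $f=[x_1,x_2][x_3,x_4]$ one has $n_f=2$, and the condition in Corollary~\ref{prp:Threshold} says that $A$ equals its commutator ideal, as in \cite{GarThi}.

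For the next result we use the theorem of Pop \cite{Pop02}: in a unital C*-algebra without tracial states, there is $n\in\NN$ such that every element is a sum of $n$ commutators.
Closely related bounds for C*-algebras are due to Robert \cite{Rob16}.

\begin{cor}
\label{prp:Banach}
Let $K=\CC$ and $f(0)=0$.
Let $A\neq\{0\}$ be a unital Banach algebra in which the values of $f$ span a dense subspace.
Assume that $f$ is not a sum of commutators, or that $A$ is a C*-algebra.
Then $A=\Sigma^N(A)$ for some $N\in\NN$.
\end{cor}
\begin{proof}
Suppose first that $f$ is not a sum of commutators, so that it has the Waring property.
Assume that $J(A)$ lies in a maximal ideal, and let $S$ be the corresponding quotient.
Then $S$ is a simple Banach algebra with $J(S)=\{0\}$, and so a nonzero polynomial vanishes on $S$.
By the theorems of Posner and Gelfand--Mazur, $S$ is finite-dimensional over $\CC$.
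Hence $f$ spans $S$, and Theorem~\ref{prp:Main} gives $J(S)=S$, a contradiction.
Thus $J(A)=A$, and Theorem~\ref{prp:LocalGlobal} applies.

Suppose now that $f$ is a sum of commutators and that $A$ is a C*-algebra.
A tracial state would vanish on a dense subspace, so there is none.
By Pop's theorem, every element of $A$ is a sum of a bounded number of commutators.
Since $f\neq0$, the result follows from Lemma~\ref{prp:CommutatorAlgebra}.
\end{proof}

Finally, we consider finitely generated algebras.
We use three classical facts about algebras over a field on which a nonzero polynomial vanishes; see \cite{Row80}.
If such an algebra is primitive, it is simple and finite-dimensional over its center.
If it is finitely generated, its Jacobson radical is nil.
If it is finitely generated and algebraic, it is finite-dimensional.

\begin{prp}
\label{prp:FinGen}
Let $K$ be a field of characteristic zero.
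Then $f$ has finite width in every finitely generated $K$-algebra that it spans.
\end{prp}
\begin{proof}
Let $A$ be spanned by $f$ and generated by $b_1,\ldots,b_r$.
Repeated use of \eqref{eq:Product} shows that every element of $[A,A]$ has the form $\sum_{j=1}^r[b_j,y_j]$.
Each $b_j$ is a linear combination of values, so \eqref{eq:Lie} gives $N\in\NN$ with $[A,A]\subseteq\Sigma^N(A)$.

Let $I$ be the ideal generated by the values of $\partial_1f,\ldots,\partial_mf$.
Applying Lemma~\ref{prp:Euler} to $B:=A/I$, we get
\begin{equation}
\label{eq:Decomposition}
A=Kf(0)1+[A,A]+I.
\end{equation}

We claim that $I$ is a finitely generated ideal.
This is clear if $\nabla f=0$, so assume that $\nabla f\neq0$.
Every primitive quotient $S$ of $B$ is then simple and finite-dimensional over its center, and $S/[S,S]$ is one-dimensional over that center.
By \eqref{eq:Decomposition}, the space $B/[B,B]$ has dimension at most one over $K$.
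Hence the center of $S$ is $K$, and by the Chinese remainder theorem $B$ has at most one primitive ideal.
The Jacobson radical of $B$ is thus nil and of finite codimension.
It follows that $B$ is algebraic, hence finite-dimensional, hence finitely presented.
This proves the claim.

Choose generators $g_1,\ldots,g_t$ of $I$ among the values of the $\partial_if$.
Modulo $[A,A]$, every element of $I$ has the form $\sum_{j=1}^th_jg_j$.
Also modulo $[A,A]$, the element $h\,\partial_if(a)$ agrees with $D_if(a;h)\in\Sigma^c(A)$.
Now \eqref{eq:Decomposition} gives $A=\Sigma^{1+N+ct}(A)$.
\end{proof}

\section{Outlook}
\label{sec:Outlook}

Two directions remain open.
The first concerns rings with small residue fields, where \eqref{eq:Large} fails and cyclic derivatives no longer govern the span of the values.
For example, let $K=\FF_2$ and $f=x^2+x$.
Then $\nabla f=1$, so conditions (a)--(c) hold.
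Moreover, $f$ spans the algebraic closure $k$ of $\FF_2$.
It does not span $k[t]$, since its values there form an additive group whose nonconstant members have even degree.
Thus Proposition~\ref{prp:IdealBounded} is false without \eqref{eq:Large}.

\begin{qst}
Which polynomials have the Waring property over $\ZZ$, or over a finite field with at most $d$ elements?
In particular, does $x^3$ have it over $\FF_2$?
\end{qst}

The second direction concerns the counterexamples.
The algebras in Theorem~\ref{prp:Triangular} have a nonzero nilpotent ideal, and the elements of large length are found inside it.

\begin{qst}
Is there a simple unital algebra, or even a division ring, in which every element is a sum of commutators but the number of summands is unbounded?
\end{qst}

\end{document}
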